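\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{Density Estimates for Solid-Solid Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fluid-fluid phase transitions, the density estimates of Caffarelli and C\'ordoba show that the interfaces of minimizers converge uniformly. We prove their counterpart, in every dimension, for the frame-indifferent model of martensitic twinning
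$$
\cF_\eps(u):=\frac1\eps\int_\Omega W(\nabla u)+\eps\int_\Omega|\nabla^2u|^2,
$$
where $W$ vanishes on two rank-one connected wells $SO(N)A_1$, $SO(N)A_2$ of equal determinant. If the energy of a local minimizer in a ball of radius $r$ is a small multiple of $r^{N-1}$, independent of $\eps$, then the half ball contains no interface. Around an interface point, and under an energy bound of order $r^{N-1}$, each phase has volume fraction at least $c\sqrt{\eps/r}$. This rate is optimal. The transition layers converge in the Hausdorff sense, along subsequences, to a closed set of finite area.

\medskip
\noindent\textbf{Keywords} density estimates; two-well problem; geometric rigidity; phase transitions

\noindent\textbf{AMS subject classification} 49N60, 49J45, 35B25, 74N15
\end{abstract}

\section{Introduction}

This paper concerns the interfaces of local minimizers of
\begin{equation}\label{eq:F}
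\cF_\eps(u;\Omega):=\int_\Omega\Bigl(\frac1\eps W(\nabla u)+\eps|\nabla^2u|^2\Bigr)\,dx,
\end{equation}
where $\Omega\subset\R^N$ is open, $N\ge2$, $u:\Omega\to\R^N$ is a deformation, and $W$ is a frame-indifferent stored energy with two wells. We look for estimates that do not degenerate as $\eps\to0^+$.

For the scalar Cahn--Hilliard energy such estimates are due to Caffarelli and C\'ordoba \cite{CC}: in a ball centered on the interface of a minimizer, each phase fills a fixed fraction of the volume. There are versions for vector order parameters \cite{AF}, nonlocal energies \cite{SV}, degenerate wells \cite{DFV}, and moving wells \cite{GL}. Their proofs compare the minimizer with truncations of the order parameter, or of its distance from a well. In \eqref{eq:F} the order parameter is a gradient, and these operations are not admissible.

A formal computation shows that the statement must also change. Insert into one phase a lamella of the other, of diameter $r$ and thickness $h$. Its faces cost $r^{N-1}$. It produces a strain $h/r$ in a volume $r^N$, which costs $h^2r^{N-2}/\eps$. The two contributions balance at $h\approx\sqrt{\eps r}$, which suggests that the correct volume fraction is $\sqrt{\eps/r}$. We prove that this is so.

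Let $A_1,A_2\in\R^{N\times N}$ satisfy
\begin{equation}\label{eq:wells}
\det A_1=\det A_2>0,\qquad \operatorname{rank}(A_2-A_1)=1,
\end{equation}
as do any two twin-related variants of martensite \cite{BJ}. Set $K_i:=SO(N)A_i$ and $K:=K_1\cup K_2$. We assume that $W:\R^{N\times N}\to[0,\infty)$ vanishes on $K$ and that, for some $C>0$, all matrices $F,G$, and all $R\in SO(N)$,
\begin{align*}
(H_1)\quad&W(RF)=W(F)\ \text{ and }\ W(F)\ge\tfrac1C\dist^2(F,K);\\
(H_2)\quad&|W(F+G)-W(F)|\le C\bigl(\dist(F,K)+|G|\bigr)|G|;\\
(H_3)\quad&W\text{ is of class $C^2$ in a neighborhood of }K.
\end{align*}
The model case is $W=\dist^2(\cdot,K)$. A map $u\in H^2_{\rm loc}(\Omega;\R^N)$ is a \emph{local minimizer} if $\cF_\eps(u;V)\le\cF_\eps(u+\varphi;V)$ whenever $V\Subset\Omega$ is open and $\varphi\in H^2$ has compact support in $V$. Local minimizers are of class $C^2$, see Lemma \ref{lem:elliptic}. All constants may depend on $N$ and $W$.

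\begin{thm}[Clearing out]\label{thm:clear}
For every $\alpha\in(0,1)$ there are $\eta,C>0$ with the following property. If $u$ is a local minimizer of $\cF_\eps$ in $B_r(x_0)$, $r\ge4\eps$, and
$$
E:=r^{1-N}\cF_\eps\bigl(u;B_r(x_0)\bigr)\le\eta,
$$
then there is $F\in K$ such that
$$
\sup_{B_{r/2}(x_0)}|\nabla u-F|^2\le C\Bigl(\frac\eps r\Bigr)^\alpha E.
$$
\end{thm}

To state the density estimates we introduce
\begin{enumerate}
\item the threshold $\eta_0$, which is the value of $\eta$ for $\alpha=\frac12$;
\item the phases $P_i(u):=\{\dist(\nabla u,K_i)<t_0\}$, where $t_0:=\frac14\dist(K_1,K_2)$;
\item the transition layers $T_t(u):=\{\dist(\nabla u,K)\ge t\}$, for $0<t\le t_0$.
\end{enumerate}

\begin{thm}[Density estimates]\label{thm:density}\leavevmode
\begin{enumerate}
\item[(i)] {\bf (Lower bound)} For every $t\in(0,t_0]$ and $\Lambda>0$ there are $c,L>0$ with the following property. If $u$ is a local minimizer of $\cF_\eps$ in $B_r(x_0)$, $x_0\in T_t(u)$, and $r\ge L\eps$, then
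\begin{equation}\label{eq:densE}
\cF_\eps\bigl(u;B_r(x_0)\bigr)\ge\eta_0r^{N-1}.
\end{equation}
If in addition $\cF_\eps(u;B_r(x_0))\le\Lambda r^{N-1}$, then
\begin{equation}\label{eq:densV}
|P_i(u)\cap B_r(x_0)|\ge c\sqrt{\frac\eps r}\;r^N\qquad\text{for }i=1,2.
\end{equation}
\item[(ii)] {\bf (Optimality)} There is $C>0$ such that for every small $\eps$ some local minimizer $u_\eps$ of $\cF_\eps$ in $B_1$ satisfies
$$
\cF_\eps(u_\eps;B_1)\le C,\qquad T_{t_0}(u_\eps)\cap B_{1/2}\ne\emptyset,\qquad|P_2(u_\eps)|\le C\sqrt\eps.
$$
\end{enumerate}
\end{thm}

\begin{thm}[Uniform convergence]\label{thm:conv}
Let $\eps_n\to0^+$, and let $u_n$ be local minimizers of $\cF_{\eps_n}$ in $\Omega$ with $\cF_{\eps_n}(u_n;\Omega)\le\Lambda$. Then there are a subsequence and a relatively closed set $\Sigma\subset\Omega$, with $\mathcal H^{N-1}(\Sigma)\le C\Lambda$, such that
\begin{enumerate}
\item[(i)] $\nabla u_n$ converges locally uniformly in $\Omega\setminus\Sigma$ to a locally constant map with values in $K$;
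\item[(ii)] for every $t\in(0,t_0]$, every point of $\Sigma$ is a limit of points $x_n\in T_t(u_n)$.
\end{enumerate}
In particular, $T_t(u_n)\to\Sigma$ locally in the Hausdorff sense.
\end{thm}

By Theorem \ref{thm:density}(ii), $\Sigma$ may be nonempty even if the limit deformation lies in a single phase. It records the thin twins that disappear under $L^1$ convergence of the gradients.

Earlier work on \eqref{eq:F} gives information of integral type. The limit deformations are locally laminates, by Dolzmann and M\"uller \cite{DM}. Sharp-interface limits were found by Conti, Fonseca, and Leoni \cite{CFL} without frame indifference, by Conti and Schweizer \cite{CS} for $N=2$, and by Davoli and Friedrich \cite{DF} with an additional anisotropic penalization; see \cite{DDFS} for a recent account. Closest to Theorem \ref{thm:clear} are the two-well Liouville theorems of Lorent \cite{L}, Conti and Schweizer \cite{CS}, Chermisi and Conti \cite{ChC}, and Jerrard and Lorent \cite{JL}. For an arbitrary map of small energy, the sharp form of these theorems bounds the volume fraction of the minority phase by $C\sqrt{\eps/r}$. Theorem \ref{thm:clear} says that for a minimizer the minority phase is absent. Local energy bounds for minimizers of the scalar Kohn--M\"uller model were obtained by Conti \cite{Co}. We know of no previous clearing-out theorem or density estimate for \eqref{eq:F} that is uniform in $\eps$, even for $N=2$.

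Thin lamellae behave like cracks, as Conti, Diermeier, and Zwicknagl \cite{CDZ} showed for a scalar model. We therefore follow the decay scheme of De Giorgi, Carriero, and Leaci \cite{DCL}. As Chambolle, Conti, and Iurlano \cite{CCI} do for Griffith's energy, we build a competitor by averaging at a scale that shrinks towards a well-chosen boundary. The difficulty is that the competitor may not jump, and that for $N\ge3$ a narrow ribbon of the minority phase can have small energy and still meet every sphere. Averaging across it costs a comparable amount at each dyadic scale, and a factor $|\log\eps|$ is lost.

We remove this factor in three steps. First, on lines in suitable directions a component of the displacement is monotone up to an elastic error. One-sided bounds of this kind appear in \cite{CS,JL}; here slicing turns them into estimates at all scales with an exponent $q>2$. Second, a quantitative and linearized form of the minors relations, which were used in \cite{Sv,DKMS} to compute the hull of two wells, shows that the averaged strain is close to the cone generated by the two twinning shears. Third, we let the averaging scale shrink slowly and realize the averaged strain by new dilute laminates. The costs of the scales then become summable.

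Section \ref{sec:pre} collects preliminary facts. Section \ref{sec:avg} contains the first two steps and Section \ref{sec:con} the third. The theorems are proved in Section \ref{sec:proofs}.

Letting $r\to\infty$ in Theorem \ref{thm:clear} gives a Liouville theorem.

\begin{cor}
If $u$ is a local minimizer of $\cF_1$ in $\R^N$ and $\liminf_{r\to\infty}r^{1-N}\cF_1(u;B_r)<\eta_0$, then $u$ is affine and $\nabla u\in K$.
\end{cor}

Our second step needs the determinants to be equal. For a larger class of wells we obtain Theorem \ref{thm:clear} only with a logarithmic loss in the threshold, see Remark \ref{rem:log}. For two wells we expect that this loss can be avoided.

\begin{conj}
Theorem \ref{thm:clear} holds for any two rank-one connected wells with positive determinants.
\end{conj}

\section{Preliminaries}\label{sec:pre}

We write $X\ls Y$ or $X=O(Y)$ for bounds whose constant depends only on $N$ and $W$, and we set $e(w):=\sym\nabla w$. If $u$ is a local minimizer of $\cF_\eps$ in $B_r(x)$, then $y\mapsto u(x+ry)/r$ is a local minimizer of $\cF_{\eps/r}$ in $B_1$, with energy $r^{1-N}\cF_\eps(u;B_r(x))$. By $(H_1)$ and $(H_2)$, $\eps\cF_\eps$ is comparable to
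$$
\cG_\eps(u;V):=\int_V\bigl(\dist^2(\nabla u,K)+\eps^2|\nabla^2u|^2\bigr)\,dx .
$$

\subsection{Rigidity and Korn-type inequalities}

We use Korn's inequality in $L^p$, $1<p<\infty$, and the next three results.

\begin{thm}[{\cite[Theorem 3.1 and Proposition A.1]{FJM}}]\label{thm:FJM}
Let $B$ be a ball and $u\in H^1(B;\R^N)$. There is $R\in SO(N)$ with $\|\nabla u-R\|_{L^2(B)}\ls\|\dist(\nabla u,SO(N))\|_{L^2(B)}$. For every $\lambda>0$ there is a Lipschitz map $\bar u$ with $|\nabla\bar u|\ls\lambda$ and $\int_B|\nabla u-\nabla\bar u|^2\ls\int_{\{|\nabla u|>\lambda\}}|\nabla u|^2$.
\end{thm}

The rigidity estimate also holds on ellipsoids, so $SO(N)$ may be replaced by $K_1$ or $K_2$.

\begin{prop}[see \cite{Te}]\label{prop:BD}
If $w\in W^{1,1}(B_r;\R^N)$, there is an affine map $\ell$ with skew-symmetric gradient such that $\|w-\ell\|_{L^1(B_r)}\ls r\|e(w)\|_{L^1(B_r)}$. A sequence for which $\|w_n\|_{L^1(B_r)}+\|e(w_n)\|_{L^1(B_r)}$ is bounded is precompact in $L^1(B_r)$.
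\end{prop}

\begin{thm}[{\cite[Theorem 1]{JL}}]\label{thm:JL}
There is $a_0>0$ such that if $u\in H^2(B_1;\R^N)$ and $\cG_\varsigma(u;B_1)\le a_0\varsigma$ for some $\varsigma\in(0,1]$, then $\int_{B_{1/2}}\dist^2(\nabla u,K_i)\ls\sqrt\varsigma$ for some $i$.
\end{thm}

\subsection{First properties of local minimizers}

\begin{lem}\label{lem:elliptic}
A local minimizer $u$ of $\cF_\eps$ is of class $C^2$. If it is defined in $B_\eps(x)$, then
$$
\sup_{B_{\eps/2}(x)}\bigl(\dist^2(\nabla u,K)+\eps^2|\nabla^2u|^2\bigr)\ls\eps^{1-N}\cF_\eps\bigl(u;B_\eps(x)\bigr).
$$
\end{lem}

\begin{proof}
We may take $\eps=1$. Let $d:=\dist(\nabla u,K)$. Minimality and $(H_2)$ give $|\int\nabla^2u\cdot\nabla^2\varphi|\ls\int d|\nabla\varphi|$ for all test functions $\varphi$. Hence $\Delta^2u=\operatorname{div}g$ with $|g|\ls d$. Since $|\nabla d|\le|\nabla^2u|$, interior estimates for $\Delta^2$ give, for balls $B\Subset B'$ and $2\le p<\infty$,
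$$
\|\nabla^2u\|_{W^{1,p}(B)}+\|d\|_{W^{1,p}(B)}\le C(p,B,B')\bigl(\|d\|_{L^p(B')}+\|\nabla^2u\|_{L^2(B')}\bigr).
$$
Start from $p=2$ and apply the Sobolev embedding finitely many times, until $p>N$.
\end{proof}

Theorem \ref{thm:JL} bounds the volume of the minority phase by $C\sqrt{\eps E}$ when the energy $E$ is small. We need a better dependence on $E$.

\begin{lem}\label{lem:volume}
There is $\eta_1>0$ such that if $u$ is a local minimizer in $B_1$, $\eps\le\frac18$, and $E:=\cF_\eps(u;B_1)\le\eta_1$, then $|B_{1/2}\setminus P_i(u)|\ls\sqrt\eps\,E$ for some $i$.
\end{lem}

\begin{proof}
Let $a>0$ be a small constant. Call $B_r(x)\subset B_1$ \emph{light} if $r\ge\eps$ and $\cF_\eps(u;B_r(x))\le ar^{N-1}$. Rescale a light ball to $B_1$ and take $\varsigma:=C_1a\eps/r$. Then $\cG_\varsigma/\varsigma\ls C_1^{-1}+C_1a^2$. Fixing $C_1$ large and then $a$ small, we obtain from Theorem \ref{thm:JL} an index $i$ with
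\begin{equation}\label{eq:light}
|B_{r/2}(x)\setminus P_i(u)|\ls\sqrt{a\eps/r}\;r^N .
\end{equation}
For small $a$, the phase $P_i(u)$ fills nearly all of $B_{r/2}(x)$. Thus light balls $B_r(x)$ and $B_{r'}(x')$ have the same index if $r\le r'\le2r$ and $|x-x'|\le r/4$.

Consider $x\in B_{1/2}$ and the radii $2^j\eps\le\frac14$, $j\ge0$. If $\eta_1$ is small, the balls with the largest of these radii are all light, and they have a common index, say $1$. If all the balls centered at $x$ are light, then $B_\eps(x)$ has index $1$. By Lemma \ref{lem:elliptic}, with $a$ small, $B_{\eps/2}(x)$ lies in a single phase, so $x\in P_1(u)$.

Hence each $x\in B_{1/2}\setminus P_1(u)$ has a radius $r$ such that $B_r(x)$ is light with index $1$ and $\cF_\eps(u;B_{r/2}(x))>a(r/2)^{N-1}$. By \eqref{eq:light},
$$
|B_{r/2}(x)\setminus P_1(u)|\ls\sqrt\eps\,r^{N-1}\ls\sqrt\eps\,\cF_\eps\bigl(u;B_{r/2}(x)\bigr).
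$$
Besicovitch's covering theorem gives the result.
\end{proof}

\subsection{Geometry of the wells}\label{ssec:wells}

By \eqref{eq:wells}, $A_2A_1^{-1}$ is a simple shear. Therefore, for a suitable $R_0\in SO(N)$ and any $c>0$, the change of variables
\begin{equation}\label{eq:change}
y=cR_0A_1x,\qquad\tilde u(y)=cR_0u(x)
\end{equation}
turns the wells into
\begin{equation}\label{eq:normal}
K=SO(N)\cup SO(N)U,\qquad U=\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1),\quad0<\lambda<1 .
\end{equation}
We assume \eqref{eq:normal} from here to the end of Section \ref{sec:con}. If $I+G\in K$, then
\begin{equation}\label{eq:G}
|\sym G|\ls|G|^2,\qquad\text{and}\qquad\xi\cdot G\xi\le-\tfrac12|G\xi|^2\quad\text{whenever }|U\xi|\le|\xi| .
\end{equation}
The first bound holds because $2\sym G=-G^TG$ on the first well, while the second well is at a positive distance from $I$. The second bound is a restatement of $|(I+G)\xi|\le|\xi|$.

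Let $\Pi$ be the plane of the first two coordinates. It contains two independent unit vectors $\tau_1,\tau_2$ with $|U\tau_i|=1$. Let $\nu_i\in\Pi$ be a unit normal to $\tau_i$. Then $U$ preserves lengths on the hyperplane $\nu_i^\perp$, so
$$
I+a_i\otimes\nu_i\in SO(N)U\qquad\text{for some }a_i\in\Pi\setminus\{0\}.
$$
Since $\det U=1$, we have $a_i\cdot\nu_i=0$. The matrices $M_i:=\sym(a_i\otimes\nu_i)$ satisfy
\begin{equation}\label{eq:M}
\tau_i\cdot M_i\tau_i=0,\qquad\tau_j\cdot M_i\tau_j<0\quad(j\ne i),
\end{equation}
by \eqref{eq:G}. In particular they form a basis of the symmetric trace-free matrices that vanish on $\Pi^\perp$. We define the convex cone
$$
\cC:=\{s_1M_1+s_2M_2:\ s_1,s_2\ge0\}.
$$

\section{Estimates for averages}\label{sec:avg}

Minimality is not used in this section or the next. We consider a map $u\in H^2(B_4;\R^N)$ and numbers $0<\sigma\le m\le1$ such that
\begin{equation}\label{eq:hyp}
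\cG_\eps(u;B_4)\le\sigma^2,\qquad\int_{B_4}\dist^2\bigl(\nabla u,SO(N)\bigr)\,dx\le m\sigma .
\end{equation}
We fix the exponents
$$
q:=2+\frac1N,\qquad\beta:=\frac1{2N+2}.
$$
Let $\bar u$ be the truncation of Theorem \ref{thm:FJM} at the level $2\max_K|F|$, and set
$$
w:=u-\id,\qquad f:=\dist(\nabla u,K)+|\nabla u-\nabla\bar u|,\qquad h:=\min\{|\nabla w|^2,1\}.
$$
Then $\|f\|_{L^2(B_4)}\ls\sigma$. If $I+G$ is a point of $K$ nearest to $\nabla u$, we have $|\nabla w-G|\le f$, $|G|^2\ls f+h$, and $h\ls f+|G|^2$. Fix a basis of unit vectors $\xi_1,\dots,\xi_N$ with $|U\xi_j|<1$. By \eqref{eq:G},
\begin{gather}
|\nabla w|\ls f+\sqrt h,\qquad|e(w)|\ls f+h,\label{eq:pt1}\\
\xi\cdot\nabla w\,\xi\le f|\xi|^2\quad\text{if }|U\xi|\le|\xi|,\label{eq:pt2}\\
h\ls f+\sum_{j=1}^N\bigl(f-\xi_j\cdot\nabla w\,\xi_j\bigr).\label{eq:pt3}
\end{gather}

\subsection{Slicing}\label{ssec:slicing}

\begin{lem}\label{lem:rigid}
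After composing $u$ and $\bar u$ with a rigid motion,
$$
\|\nabla w\|_{L^2(B_4)}^2\ls m\sigma,\qquad\|w\|_{L^1(B_4)}+\|e(w)\|_{L^1(B_4)}+\|w\|_{L^{2q-2}(B_3)}\ls\sigma .
$$
\end{lem}

\begin{proof}
After a rotation, the first bound follows from Theorem \ref{thm:FJM}. Then $\|e(w)\|_{L^1}\ls\sigma$ by \eqref{eq:pt1}. Proposition \ref{prop:BD} gives a skew matrix $S$ and a vector $b$ with $\|w-Sx-b\|_{L^1}\ls\sigma$. Comparison with Poincar\'e's inequality shows that $|S|^2\ls m\sigma$. We replace $u$ by $\exp(-S)(u-b)$. This preserves the bounds on $\nabla w$ and, by \eqref{eq:pt1}, on $e(w)$. It also gives $\|w\|_{L^1}\ls\sigma+|S|^2\ls\sigma$.

By \eqref{eq:pt2}, for almost all $x\in B_3$, $s\in(\frac12,1)$, and unit vectors $\xi$ with $|U\xi|<1$,
$$
\xi\cdot w(x)\le\xi\cdot w(x-s\xi)+\int_0^sf(x-t\xi)\,dt .
$$
Average over $s$, and over $\xi$ in a small spherical cap centered at $\xi_j$ or at $-\xi_j$. This bounds $\pm\xi_j\cdot w(x)$ for every $j$, and so
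$$
|w(x)|\ls\sigma+\int_{B_4}\frac{f(y)}{|x-y|^{N-1}}\,dy .
$$
Since $\frac1{2q-2}>\frac12-\frac1N$, Young's convolution inequality gives the last bound.
\end{proof}

From now on $u$ is normalized as in Lemma \ref{lem:rigid}. Let $[g]_\delta(x)$ be the mean of $g$ over $B_\delta(x)$. Let $\varrho_\delta$ be a standard radial mollifier supported in $B_\delta$, and set
$$
w_\delta:=w*\varrho_\delta,\qquad\theta_\delta:=[f+h]_\delta,\qquad\Theta_\delta:=\theta_\delta+|\nabla w_\delta| .
$$
We always take $\delta\le\frac1{10}$ and $x\in B_2$. By Proposition \ref{prop:BD} and \eqref{eq:pt1}, there is an affine map $\ell$ with skew gradient and $[|w-\ell|]_\delta(x)\ls\delta\theta_\delta(x)$. Mollification preserves $\ell$. Hence, at $x$,
\begin{gather}
\delta^{-1}|w_\delta-w_{\delta/2}|+|\nabla w_\delta-\nabla w_{\delta/2}|+\delta|\nabla^2w_\delta|+\delta|\nabla^2w_{\delta/2}|+|e(w_\delta)|\ls\theta_\delta,\label{eq:mol1}\\
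\bigl[\,|w-[w]_\delta(x)|\,\bigr]_\delta\ls\delta\Theta_\delta .\label{eq:mol2}
\end{gather}
Moreover, $|\nabla w_\delta|\ls\theta_\delta+\sqrt{\theta_\delta}$ by \eqref{eq:pt1}. Since $\dist(I+G,SO(N))\ls\min\{|G|,|\sym G|+|G|^2\}$, it follows that
\begin{equation}\label{eq:mol3}
\dist\bigl(I+\nabla w_\delta,SO(N)\bigr)\ls\theta_\delta .
\end{equation}

\begin{prop}\label{prop:scales}
For $2\le p\le q$,
$$
\int_{B_2}\theta_\delta\ls\sigma,\qquad\int_{B_2}\Theta_\delta^p\ls\frac{\sigma^p}{\delta^{p-1}},\qquad\int_{B_2}[h]_\delta^2\ls\min\Bigl\{m\sigma,\ m^{2\beta}\frac{\sigma^2}\delta\Bigr\}.
$$
\end{prop}

\begin{proof}
The first bound is immediate, since $\|h\|_{L^1}\ls m\sigma$.

Let $\xi$ be one of the $\xi_j$, and put $g:=\xi\cdot w$ and $\Phi:=|g|^{q-1}g\in W^{1,1}(B_3)$. By \eqref{eq:pt2}, $\partial_\xi\Phi\le q|g|^{q-1}f$, and therefore
$$
|\partial_\xi\Phi|\le2q|g|^{q-1}f-\partial_\xi\Phi .
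$$
Integrating against a cut-off function and using Lemma \ref{lem:rigid}, we find $\int_{B_{5/2}}|\partial_\xi\Phi|\ls\sigma^q$. As $|g(x)-g(y)|^q\ls|\Phi(x)-\Phi(y)|$, integration on the lines parallel to $\xi$ gives
\begin{equation}\label{eq:besov}
\int_{B_{2+2\delta}}|g(x+\delta\xi)-g(x)|^q\,dx\ls\delta\sigma^q .
\end{equation}
The function $f-\partial_\xi g$ is nonnegative, and $B_\delta(x)\subset B_{2\delta}(x+s\xi)$ for $0<s<\delta$. Averaging over $s$, we get
$$
[f-\partial_\xi g]_\delta\ls[f]_{3\delta}+\delta^{-1}\bigl[\,|g(\cdot+\delta\xi)-g|\,\bigr]_{2\delta}.
$$
By Young's inequality, $\|[f]_{3\delta}\|_{L^q(B_2)}\ls\sigma\delta^{-1/(2q)}\le\sigma\delta^{1/q-1}$. Together with \eqref{eq:pt3} and \eqref{eq:besov}, this yields $\int_{B_2}\theta_\delta^q\ls\sigma^q\delta^{1-q}$. Interpolation with the $L^1$ bound gives the second estimate for $\theta_\delta$. Korn's inequality for $w_\delta$, with \eqref{eq:mol1} and Lemma \ref{lem:rigid}, gives it for $\Theta_\delta$.

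Finally, $[h]_\delta\le1$ gives $\int[h]_\delta^2\ls m\sigma$. Since $\frac{q-2}{q-1}=2\beta$, H\"older's inequality also gives
\[
\int_{B_2}[h]_\delta^2\le\Bigl(\int_{B_2}[h]_\delta\Bigr)^{\frac{q-2}{q-1}}\Bigl(\int_{B_2}\theta_\delta^q\Bigr)^{\frac1{q-1}}\ls m^{2\beta}\frac{\sigma^2}\delta .\qedhere
\]
\end{proof}

\subsection{The averaged strain}

For $\sigma\ll\delta\ll1$, the distance of $e(w_\delta)$ from $\cC$ obeys a better bound than $e(w_\delta)$ itself.

\begin{prop}\label{prop:cone}
We have
$$
\int_{B_2}\dist^2\bigl(e(w_\delta),\cC\bigr)\,dx\ls\frac{\sigma^2}\delta\Bigl(\delta+\frac\sigma\delta\Bigr)^\beta .
$$
\end{prop}

\begin{proof}
Fix $x\in B_2$. Write $X:=e(w_\delta)(x)$, $\Theta:=\Theta_\delta(x)$, and
$$
\omega:=[f]_\delta(x)+\Theta\min\{\Theta,1\}^\beta\le2\Theta .
$$

\paragraph{Step 1.} The minors.
Let $z:=\bar u-\id$ and $\zeta:=(z-[z]_\delta(x))/\delta$. Since $|\nabla z|\ls1$ and $|\nabla z-\nabla w|\le f$, we have $[|\nabla z|^2]_\delta(x)\ls\Theta$. By \eqref{eq:mol2} and Poincar\'e's inequality for $z-w$, also $[|\zeta|]_\delta(x)\ls\Theta$. The function $\zeta$ has mean zero on $B_\delta(x)$ and Lipschitz constant $O(1/\delta)$. Hence $\sup_{B_\delta(x)}|\zeta|\ls\min\{\Theta,1\}^{1/(N+1)}$.

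Each minor $\mathfrak m$ of $\nabla z$ of order at least two has the form $\delta\operatorname{div}(\zeta_iY)$, where the vector $Y$ of cofactors satisfies $|Y|\ls|\nabla z|$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:minors}
|\mathfrak m*\varrho_\delta(x)|\ls[\,|\zeta|\,|\nabla z|\,]_\delta(x)\ls\Theta\min\{\Theta,1\}^\beta .
\end{equation}

\paragraph{Step 2.} The linear constraints.
Every matrix in $K$ has determinant $1$. It also preserves areas in $\Pi$, so its leading $2\times2$ principal minor is at most $1$. The bounded matrix $I+\nabla z$ has both properties up to an error $O(f)$. Expand the two determinants, mollify, and use \eqref{eq:minors}. Together with \eqref{eq:pt2}, this gives
\begin{equation}\label{eq:constraints}
|\tr X|\le C\omega,\qquad X_{11}+X_{22}\le C\omega,\qquad\xi\cdot X\xi\le C\omega|\xi|^2\quad\text{for }\xi\in\nu_1^\perp\cup\nu_2^\perp .
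\end{equation}
In particular $X_{jj}\le C\omega$ for $j\ge3$. By the bound on the trace, these entries and $X_{11}+X_{22}$ are all $O(\omega)$.

The form $C\omega I-X$ is nonnegative on $\nu_i^\perp=\R\tau_i\oplus\Pi^\perp$, and $|X|\le\Theta$. The Cauchy--Schwarz inequality for this form shows that $X_{jk}$ and $(X\tau_i)_j$ are $O(\sqrt{\omega\Theta})$ for $j,k\ge3$ and $i=1,2$. Therefore
$$
X=s_1M_1+s_2M_2+O(\sqrt{\omega\Theta})
$$
for some real $s_1,s_2$. Testing \eqref{eq:constraints} with $\tau_1,\tau_2$ and using \eqref{eq:M}, we find $s_i\ge-C\sqrt{\omega\Theta}$. Thus
$$
\dist^2(X,\cC)\ls\omega\Theta\le[f]_\delta(x)\,\Theta+\Theta^{2+\beta}.
$$
By Proposition \ref{prop:scales}, the integral of the right-hand side is $O(\sigma^2\delta^{-1/2}+\sigma^{2+\beta}\delta^{-1-\beta})$.
\end{proof}

\section{Two auxiliary constructions}\label{sec:con}

\subsection{Dilute laminates}

We call $\psi:\R^N\to\R^N$ a \emph{corrector} for a cube $Q$ if it is Lipschitz, vanishes outside $Q$, and satisfies $|\nabla\psi|\ls1$ and $\nabla\psi\in BV(\R^N)$. We write $\|D^2\psi\|$ for the total variation of $\nabla\psi$.

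\begin{lem}\label{lem:laminate}
There is $c_0>0$ such that for every $X\in\cC$ with $|X|\le c_0$ and every real $J\ge1$, there is a corrector $\psi$ for $Q=(0,1)^N$ with
$$
\int_Q\dist^2(I+X+\nabla\psi,K)\,dx\ls\frac{|X|^2}J+|X|^3,\qquad\|D^2\psi\|\ls J^3 .
$$
\end{lem}

\begin{proof}
Write $X=s(\vartheta M_1+(1-\vartheta)M_2)$, with $\vartheta\in[0,1]$ and $s$ comparable to $|X|$.

\paragraph{Step 1.} Separation of the two shears.
The matrix $M_1-M_2$ is trace-free and acts in $\Pi$, so it equals $\sym(b\otimes n)$ with $|n|=1$. Let $\psi_0$ be a sawtooth function of $x\cdot n$, of period $1/J$ and size $O(s/J)$, whose gradient is $s(1-\vartheta)b\otimes n$ on a first family of slabs and $-s\vartheta\,b\otimes n$ on a second. Cut it off smoothly in a layer of width $1/J$ along $\partial Q$. This gives a corrector $\psi_1$ with $|\nabla\psi_1|\ls s$ and $\|D^2\psi_1\|\ls J$.

Let $V_i$ be the interior of the part of the $i$-th family that lies in $Q$ and outside this layer. On $V_i$ we have $X+e(\psi_1)=sM_i$, that is,
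$$
X+\nabla\psi_1=s\,a_i\otimes\nu_i+S_i,\qquad S_i\text{ skew},\quad|S_i|\ls s .
$$
Choose $\varphi_i\in C_c^\infty(V_i;[0,1])$ equal to $1$ at distance greater than $J^{-2}$ from the complement of $V_i$, with $|\nabla\varphi_i|\ls J^2$ and $|\nabla^2\varphi_i|\ls J^4$. The part of $Q$ where neither $\varphi_1$ nor $\varphi_2$ equals $1$ has measure $O(1/J)$.

\paragraph{Step 2.} Insertion of lamellae.
For $t,y\in[0,1]$ let $Z(t,y):=\min\{y,t\}-ty$, and extend $Z$ periodically in $y$. Define
$$
\psi:=\psi_1+J^{-3}\sum_{i=1}^2Z\bigl(s\varphi_i(x),J^3x\cdot\nu_i\bigr)\,a_i .
$$
Let $\chi_i$ be the characteristic function of the set where the fractional part of $J^3x\cdot\nu_i$ is less than $s\varphi_i(x)$. This set lies in $V_i$ and has measure $O(s)$. We compute
$$
\nabla\psi=\nabla\psi_1+\sum_i(\chi_i-s\varphi_i)\,a_i\otimes\nu_i+O(s/J).
$$
Since $I+\sum_i\chi_ia_i\otimes\nu_i\in K$, the distance of $I+X+\nabla\psi$ from $K$ is $O(s)$ everywhere. Where $\varphi_i=1$ and $\chi_i=0$, this matrix is $I+S_i+O(s/J)$, and the distance is $O(s^2+s/J)$. The remaining set has measure $O(s+1/J)$. This proves the first estimate.

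For $c_0$ small, $\nabla(\psi-\psi_1)$ has bounded jumps on $O(J^3)$ uniformly Lipschitz graphs. Elsewhere its derivative is $O(J^2)$. This proves the second estimate.
\end{proof}

\begin{cor}\label{cor:laminate}
Let $Q$ be a coordinate cube of side $l$, let $v\in H^2(Q;\R^N)$, and let $J\ge1$. There is a corrector $\psi$ for $Q$ such that
\begin{multline*}
\int_Q\dist^2(I+\nabla v+\nabla\psi,K)\,dx+\eps\|D^2\psi\|\\
\ls\int_Q\Bigl(\dist^2(e(v),\cC)+l^2|\nabla^2v|^2+\frac{|\nabla v|^2}J+|\nabla v|^{2+\beta}+|e(v)|\sqrt{\frac{\eps J^3}l}\,\Bigr)dx .
\end{multline*}
\end{cor}

\begin{proof}
By the inequalities of Poincar\'e and Jensen, we may replace $\nabla v$ by its mean $G$. If $|G|>c_0$, take $\psi=0$. Otherwise let $X$ be the projection of $\sym G$ on $\cC$, and let $R:=\exp(G-\sym G)$. Then $|X|\le|\sym G|$ and
$$
I+G=R(I+X)+O\bigl(\dist(\sym G,\cC)+|G|^2\bigr).
$$
If $|X|^2\le\eps J^3/l$, take again $\psi=0$ and use $|X|^2\le|X|\sqrt{\eps J^3/l}$. If not, rescale the corrector of Lemma \ref{lem:laminate} to $Q$ and multiply it by $R$. Then $\eps\|D^2\psi\|\ls\eps J^3l^{N-1}\le l^N|X|\sqrt{\eps J^3/l}$.
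\end{proof}

\subsection{Gluing a map to its average}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:glue}
For every sufficiently small $\delta_0>0$ there is $m_0>0$ with the following property. Assume \eqref{eq:hyp}, with
$$
m\le m_0,\qquad\eps\le\delta_0/2,\qquad\eps m^4\le\sigma^2 .
$$
Then there are radii $1<r<r'<1+2\delta_0^{1/4}$ and a map $\hat v\in H^2(B_4;\R^N)$ such that $\hat v=w_{\delta_0}$ in $B_r$, $\hat v=w$ outside $B_{r'}$, and
$$
\cG_\eps(\id+\hat v;B_{r'}\setminus B_r)\ls\delta_0^{1/4}\sigma^2 .
$$
\end{prop}

\begin{proof}
We take $m_0\le\delta_0$ and set $\gamma:=\beta/16$.

\paragraph{Step 1.} Interpolation between the scales.
Let $\delta_k:=2^{-k}\delta_0$ for $0\le k\le k_*$, where $\eps\le\delta_{k_*}<2\eps$. Define
$$
\kappa_k:=\min\Bigl\{1,\ \delta_k+\frac{\sigma+\eps}{\delta_k}\Bigr\},\qquad L_k:=\delta_k\kappa_k^{-\gamma}.
$$
Then $\delta_k\le L_k\le\delta_k^{1/2}$, so $\sum_kL_k<\delta_0^{1/4}$ for small $\delta_0$. Given $r\in(1,1+\delta_0^{1/4})$, put
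$$
r_0:=r,\qquad r_{k+1}:=r_k+L_k,\qquad r':=r_{k_*+1},\qquad\cA_k:=B_{r_{k+1}}\setminus B_{r_k}\subset B_2 .
$$
Let $\phi_k$ be a radial cut-off function, equal to $0$ near the inner boundary of $\cA_k$ and to $1$ near the outer one, with $|\nabla^j\phi_k|\ls L_k^{-j}$ for $j=1,2$. Define $v\in H^2(B_4;\R^N)$ by
$$
v:=\begin{cases}
w_{\delta_0}&\text{in }B_r,\\
(1-\phi_k)w_{\delta_k}+\phi_kw_{\delta_{k+1}}&\text{in }\cA_k,\ k<k_*,\\
(1-\phi_{k_*})w_{\delta_{k_*}}+\phi_{k_*}w&\text{in }\cA_{k_*},\\
w&\text{outside }B_{r'} .
\end{cases}
$$
Write $\theta_k:=\theta_{\delta_k}$, $\Theta_k:=\Theta_{\delta_k}$, and $d_k:=\dist(e(w_{\delta_k}),\cC)$. By \eqref{eq:mol1}, \eqref{eq:mol3}, and the convexity of $\cC$, in $\cA_k$ with $k<k_*$ we have
\begin{gather}
\dist(I+\nabla v,K)+|e(v)|+\delta_k|\nabla^2v|\ls\theta_k,\qquad|\nabla v|\ls\Theta_k,\label{eq:v1}\\
\dist(e(v),\cC)\ls d_k+d_{k+1}+\kappa_k^\gamma\theta_k .\label{eq:v2}
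\end{gather}
The factor $\kappa_k^\gamma=\delta_k/L_k$ in \eqref{eq:v2} comes from the term $(w_{\delta_{k+1}}-w_{\delta_k})\otimes\nabla\phi_k$.

We will bound the energy in $\cA_k$ by integrals of functions $g\ge0$ that do not depend on $r$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_1^{1+\delta_0^{1/4}}\int_{\cA_k}g\,dx\,dr\le L_k\int_{B_2}g\,dx .
\end{equation}
By the \emph{cost} of a region we mean the integral in $r$ of the bound for its energy.

\paragraph{Step 2.} The shells with $\kappa_k>m^{16}$.
These include $k=0$ and $k=k_*$. We add no corrector in them.

In $\cA_{k_*}$, with $\delta=\delta_{k_*}$, the energy density is at most a constant times
$$
f^2+\eps^2|\nabla^2w|^2+\eps^2|\nabla^2w_\delta|^2+|\nabla w-\nabla w_\delta|^2+\eps^{-2}|w-w_\delta|^2 .
$$
Since the mollifier is radial, $\|w-w_\delta\|_{L^2(B_2)}\ls\delta^2\|\nabla^2w\|_{L^2(B_4)}$. Thus the displayed function has integral $O(\sigma^2)$, and the cost is $O(\delta_0^{1/2}\sigma^2)$.

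For $k<k_*$, the density is $O([f]_{\delta_k}^2+[h]_{\delta_k}^2)$ by \eqref{eq:v1}. The terms with $f$ have total cost $O(\sigma^2\sum_kL_k)=O(\delta_0^{1/2}\sigma^2)$. For the terms with $h$ we use Proposition \ref{prop:scales}. If $\delta_k\le\sigma$, then $L_k=\delta_k$, and these shells together cost at most $C\sum_{\delta_k\le\sigma}\delta_km\sigma\ls m\sigma^2$. If $\delta_k>\sigma$ and $\kappa_k>m^{16}$, then
$$
\delta_k>\tfrac12m^{16}\qquad\text{or}\qquad\tfrac12(\sigma+\eps)\le\delta_k<2(\sigma+\eps)m^{-16}.
$$
There are $O(\log(2/m))$ such indices. For each of them $L_k\le\delta_km^{-\beta}$, so the cost is $O(m^\beta\sigma^2)$. The total cost in this step is therefore at most
\begin{equation}\label{eq:cost}
C\bigl(\delta_0^{1/2}+m^\beta\log(2/m)\bigr)\sigma^2 .
\end{equation}

\paragraph{Step 3.} The shells with $\kappa_k\le m^{16}$.
Fix such a $k$ and write $\delta=\delta_k$, $\kappa=\kappa_k$. Note that $\delta$, $\sigma/\delta$, and $\eps/\delta$ are all at most $\kappa$. Set
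$$
J:=\kappa^{-1/8},\qquad l:=\delta/J .
$$
In each cube $Q\subset\cA_k$ of the grid of side $l$, take the corrector $\psi_Q$ of Corollary \ref{cor:laminate}. The rest of $\cA_k$ lies within distance $\sqrt N\,l$ of $\partial\cA_k$. There the density is $O(\theta_k^2)$, and \eqref{eq:fubini} holds with $Cl$ in place of $L_k$. So this part costs $O(l\sigma^2/\delta)=O(\kappa^{1/8}\sigma^2)$.

To each cube we assign the energy
$$
\int_Q\bigl(\dist^2(I+\nabla v+\nabla\psi_Q,K)+\eps^2|\nabla^2v|^2\bigr)dx+\eps\|D^2\psi_Q\| .
$$
By Corollary \ref{cor:laminate}, \eqref{eq:v1}, and \eqref{eq:v2}, it is at most $C\int_Qg$, where
$$
g:=d_k^2+d_{k+1}^2+\bigl(\kappa^{2\gamma}+\kappa^{1/8}\bigr)\Theta_k^2+\Theta_k^{2+\beta}+\kappa^{-1/4}\sqrt{\eps/\delta}\;\theta_k .
$$
For the last term we use $\int\theta_k\ls\sigma$, $\sqrt\eps\le\sigma m^{-2}$, and $\kappa^{1/8}\le m^2$. They give
$$
\kappa^{-1/4}\sqrt{\eps/\delta}\int_{B_2}\theta_k\ls\frac{\sigma^2}\delta\,m^{-2}\kappa^{1/4}\le\frac{\sigma^2}\delta\,\kappa^{1/8}.
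$$
The other terms are estimated by Propositions \ref{prop:scales} and \ref{prop:cone}. Since $2\gamma\le\min\{\beta,\frac18\}$, we obtain $\int_{B_2}g\ls\kappa^{2\gamma}\sigma^2/\delta$. By \eqref{eq:fubini}, the shell $\cA_k$ costs $O(\kappa_k^\gamma\sigma^2)$.

Now $\kappa_k^\gamma\le\delta_k^\gamma+((\sigma+\eps)/\delta_k)^\gamma$. On the indices of this step, both geometric sequences are bounded by $m^{16\gamma}=m^\beta$. Hence the total cost in this step is $O(m^\beta\sigma^2)$.

\paragraph{Step 4.} Conclusion.
Choose $m_0$ so that $m^\beta\log(2/m)\le\delta_0^{1/2}$ for $m\le m_0$. The sum of all costs is then $O(\delta_0^{1/2}\sigma^2)$. So for some $r$ the sum of all the energies above is $O(\delta_0^{1/4}\sigma^2)$.

For this $r$, let $\Psi$ be the sum of the correctors, and let $\Psi_\eps:=\Psi*\varrho_\eps$. Since $|\nabla\Psi|\ls1$,
$$
\int_{\R^N}\bigl(|\nabla\Psi_\eps-\nabla\Psi|^2+\eps^2|\nabla^2\Psi_\eps|^2\bigr)dx\ls\eps\|D^2\Psi\|\le\eps\sum_Q\|D^2\psi_Q\| .
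$$
The first and last shells contain no corrector and have width at least $\eps$. Hence $\Psi_\eps=0$ outside $B_{r'}\setminus B_r$, and $\hat v:=v+\Psi_\eps$ has the required properties.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We return to the wells \eqref{eq:wells}.

\subsection{Compactness}

When the minority phase is small compared with the elastic strain, the energy of a minimizer is distributed as in linear elasticity.

\begin{prop}\label{prop:compact}
There is $C_*>0$ with the following property. Let $\eps_n\to0^+$, and let $u_n$ be local minimizers of $\cF_{\eps_n}$ in $B_1$. Suppose that, for some $i$ and some numbers $E_n>0$ and $m_n\to0$,
$$
\cF_{\eps_n}(u_n;B_1)\le E_n,\qquad\sqrt{\eps_nE_n}+\frac{|B_1\setminus P_i(u_n)|}{\sqrt{\eps_nE_n}}\le m_n,\qquad m_n^3\le E_n
$$
for large $n$. Then $\limsup_nE_n^{-1}\cF_{\eps_n}(u_n;B_s)\le C_*s^N$ for all $s\in(0,1)$.
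\end{prop}

\begin{proof}
We may take $i=1$. Apply \eqref{eq:change}, with $c$ fixed so that the image of $B_1$ contains $B_4$, and keep the names $u_n$ and $W$. Up to a constant factor, $\eps_n\cF_{\eps_n}$ becomes
$$
\mathcal E_n(u;V):=\int_V\bigl(W(\nabla u)+\eps_n^2\,\mathfrak b(\nabla^2u)\bigr)dx,
$$
with a fixed positive definite quadratic form $\mathfrak b$. This functional is invariant under rigid motions and comparable to $\cG_{\eps_n}$.

Let $\sigma_n$ be a large fixed multiple of $\sqrt{\eps_nE_n}$. After multiplying $m_n$ by a constant, we have \eqref{eq:hyp} and $\eps_nm_n^4\le\sigma_n^2$ for large $n$. Normalize $w_n=u_n-\id$ as in Lemma \ref{lem:rigid}, and set $\mu_n:=\sigma_n^{-2}\mathcal E_n(u_n;\cdot)$. It suffices to show that every subsequence has a further subsequence with $\limsup_n\mu_n(B_s)\ls s^N$ for $s\le\frac12$.

By Proposition \ref{prop:BD} we may assume that $w_n/\sigma_n\to w$ in $L^1(B_4)$. Let $\cQ(G):=\frac12D^2W(I)[G,G]$. By $(H_1)$, $\cQ(G)$ depends only on $\sym G$ and is comparable to $|\sym G|^2$.

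\paragraph{Step 1.} Lower bound.
Let $\Gamma_n:=\{|\nabla w_n|\le m_n^{1/4}\}$, so that $|B_4\setminus\Gamma_n|\to0$. Let $X_n:=\sqrt{\nabla u_n^T\nabla u_n}-I$ on $\Gamma_n$, and $X_n:=0$ elsewhere. For large $n$ we have $\|X_n\|_{L^2}\le\sigma_n$. By Taylor's formula on $\Gamma_n$ and \eqref{eq:pt1} outside it,
$$
\|X_n-e(w_n)\|_{L^1(B_4)}\ls\int_{B_4}h_n+\int_{B_4\setminus\Gamma_n}f_n=o(\sigma_n).
$$
Hence $X_n/\sigma_n\rightharpoonup e(w)$ in $L^2$. In particular $\|e(w)\|_{L^2}\le1$, and $w\in H^1(B_4;\R^N)$ by Korn's inequality. By $(H_1)$ and $(H_3)$, $W(\nabla u_n)\ge(1-o(1))\cQ(X_n)$. Therefore
\begin{equation}\label{eq:lower}
\int_V\cQ(\nabla w)\,dx\le\liminf_n\mu_n(V)\qquad\text{for every open }V\subset B_4 .
\end{equation}

\paragraph{Step 2.} Upper bound.
Fix $\varphi\in C_c^\infty(B_1;\R^N)$ and a small $\delta_0$. For large $n$, let $\hat v_n$ be given by Proposition \ref{prop:glue}, and compare $u_n$ with $\id+\hat v_n+\sigma_n\varphi$. We have $(w_n)_{\delta_0}/\sigma_n\to w_{\delta_0}$ in $C^2(\overline B_2)$, while $\sigma_n,\eps_n\to0$. Minimality and Taylor's formula give
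$$
\limsup_n\mu_n(B_1)\le\int_{B_{1+2\delta_0^{1/4}}}\cQ(\nabla w_{\delta_0}+\nabla\varphi)\,dx+C\delta_0^{1/4}.
$$
Letting $\delta_0\to0$, we obtain
\begin{equation}\label{eq:upper}
\limsup_n\mu_n(B_1)\le\int_{B_1}\cQ(\nabla w+\nabla\varphi)\,dx .
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, $w$ solves the constant-coefficient elasticity system associated with $\cQ$ in $B_1$. Interior estimates and Korn's inequality give $\sup_{B_{1/2}}|e(w)|\ls1$. Finally, subtract \eqref{eq:lower} with $V=B_1\setminus\overline B_s$ from \eqref{eq:upper} with $\varphi=0$. This gives $\limsup_n\mu_n(B_s)\le\int_{B_s}\cQ(\nabla w)\ls s^N$.
\end{proof}

\subsection{Clearing out}

\begin{lem}[Decay]\label{lem:decay}
For every $s\in(0,\frac14)$ there is $\eta_s\in(0,s]$ such that, if $u$ is a local minimizer of $\cF_\eps$ in $B_1$ with $\eps\le\eta_s$ and $\cF_\eps(u;B_1)\le\eta_s$, then
$$
\cF_\eps(u;B_s)\le2^{N+1}C_*s^N\cF_\eps(u;B_1).
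$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_n$ with $\eps_n\to0$ and $0<E_n:=\cF_{\eps_n}(u_n;B_1)\to0$. By Lemma \ref{lem:volume}, along a subsequence, $|B_{1/2}\setminus P_i(u_n)|\ls\sqrt{\eps_n}E_n$ for a fixed $i$. Rescale $B_{1/2}$ to $B_1$. Proposition \ref{prop:compact} applies with the energy bound $2^{N-1}E_n$ and with $m_n=C\sqrt{E_n}$. It gives $\limsup_nE_n^{-1}\cF_{\eps_n}(u_n;B_s)\le C_*(2s)^N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clear}]
We may take $B_r(x_0)=B_1$. Fix $\alpha'\in(\alpha,1)$, then $s\in(0,\frac14)$ with $2^{N+1}C_*s\le s^{\alpha'}$, and let $\eta\le4^{1-N}\eta_s$. For $x\in B_{3/4}$ set $E(\rho):=\rho^{1-N}\cF_\eps(u;B_\rho(x))$ and $\rho_j:=s^j/4$. By Lemma \ref{lem:decay} and induction,
$$
E(\rho_{j+1})\le s^{\alpha'}E(\rho_j)\le\eta_s\qquad\text{as long as }\rho_j\ge\eps/\eta_s .
$$
The first $\rho_j$ below $\eps/\eta_s$ is at least $\eps$. Hence $E(\eps)\le C\eps^{\alpha'}E$, and Lemma \ref{lem:elliptic} gives
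\begin{equation}\label{eq:sup}
\dist(\nabla u,K)+\eps|\nabla^2u|\le D:=C(\eps^{\alpha'}E)^{1/2}\qquad\text{in }B_{3/4}.
\end{equation}
For small $\eta$ we have $D<t_0$. By continuity, $\nabla u$ is then within $D$ of a single well throughout $B_{3/4}$.

Let $x\in B_{1/2}$. Apply Theorem \ref{thm:FJM} on $B_{3/4}$, obtaining a matrix $F\in K$, and on the balls $B_{2^{-j}}(x)$ with $\eps\le2^{-j}\le\frac14$. The matrices of consecutive balls differ by $O(D)$. By \eqref{eq:sup}, the last one differs from $\nabla u(x)$ by $O(D)$. Thus $|\nabla u(x)-F|\le CD|\log\eps|\le C(\eps^\alpha E)^{1/2}$.
\end{proof}

\begin{rem}\label{rem:log}
Let $K$ be a finite union of wells $SO(N)A_i$ with $\det A_i>0$, and let $W$ satisfy $(H_1)$--$(H_3)$. Assume that for each $i$ there is $\xi$ with $|A_i\xi|>|A_j\xi|$ for all $j\ne i$. Then the conclusion of Theorem \ref{thm:clear} holds under the stronger hypothesis
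$$
E\le\eta\,\bigl(\log(r/\eps)\bigr)^{-2N-2}.
$$
Indeed, Theorem \ref{thm:JL} is proved in \cite{JL} for such wells. Section \ref{ssec:slicing} uses only \eqref{eq:G}, for an open cone of directions $\xi$, and this remains true. In Proposition \ref{prop:glue}, take $L_k=\delta_k$ and no correctors. By Proposition \ref{prop:scales}, the total cost is $O((\delta_0+m^{2\beta}|\log\eps|)\sigma^2)$. In the proof of Lemma \ref{lem:decay} we have $m_n^{2\beta}\ls E_n^\beta$, so the stronger hypothesis gives $m_n^{2\beta}|\log\eps_n|\to0$. Finally, that hypothesis is preserved along the iteration, because both $E(\rho_j)$ and $\rho_j$ decrease.
\end{rem}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:density}(i)]
If \eqref{eq:densE} fails, Theorem \ref{thm:clear} gives $t^2\le C\eta_0L^{-1/2}$. This is false for large $L$.

Suppose that no $c$ and $L$ make \eqref{eq:densV} true. After rescaling and relabeling the wells, we find $\eps_n\to0$ and local minimizers $u_n$ in $B_1$ with
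$$
0\in T_t(u_n),\qquad\cF_{\eps_n}(u_n;B_1)\le\Lambda,\qquad|P_2(u_n)|=o(\sqrt{\eps_n}).
$$
By $(H_1)$, $|T_{t_0}(u_n)|\ls\Lambda\eps_n$, so $|B_1\setminus P_1(u_n)|=o(\sqrt{\eps_n})$. Proposition \ref{prop:compact} applies with $E_n=\Lambda$. Together with \eqref{eq:densE}, it gives
$$
\eta_0s^{N-1}\le\limsup_n\cF_{\eps_n}(u_n;B_s)\le C_*\Lambda s^N\qquad\text{for all }s\in(0,1).
$$
This is false for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Along a subsequence, the measures $\cF_{\eps_n}(u_n;\cdot)$ converge weakly$^*$ to a measure $\mu$ with $\mu(\Omega)\le\Lambda$. Define
$$
\Sigma:=\bigl\{x\in\Omega:\ \mu(\overline B_r(x))\ge\eta_0r^{N-1}\text{ whenever }\overline B_r(x)\subset\Omega\bigr\}.
$$
Vitali's covering lemma gives $\mathcal H^{N-1}(\Sigma)\ls\Lambda$.

If $x\notin\Sigma$, then Theorem \ref{thm:clear} applies on a fixed ball $B_r(x)$ for all large $n$. So $\nabla u_n-F_n\to0$ uniformly on $B_{r/2}(x)$, for some $F_n\in K$. In particular, this ball eventually misses $T_t(u_n)$.

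Conversely, suppose that a ball $B_r(x)\subset\Omega$ misses $T_t(u_n)$ for infinitely many $n$. For these $n$ it lies in a single phase. Proposition \ref{prop:compact}, with $E_n$ constant, gives $\mu(B_{sr}(x))\le C(r,\Lambda)s^N$ for $s<1$. Hence $x\notin\Sigma$. This proves (ii). Combined with the previous paragraph, it also shows that $\Omega\setminus\Sigma$ is open.

To obtain (i), cover $\Omega\setminus\Sigma$ by countably many balls $B_{r/2}(x)$ as above, and extract a diagonal subsequence along which all the matrices $F_n$ converge.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:density}(ii)]
Write $A_2=A_1+a\otimes\nu$ with $|\nu|=1$, and let $\tau:=A_1^{-1}a$. Equality of the determinants gives $\tau\cdot\nu=0$, so $A_1\tau=A_2\tau=a$. Given $H\ge1$, let $p_\eps$ be the mollification at scale $\eps$ of $s\mapsto\min\{\max\{s,0\},H\sqrt\eps\}$. Set
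$$
g_\eps(x):=A_1x+p_\eps(x\cdot\nu)\,a .
$$
Then $\cF_\eps(g_\eps;B_1)\ls1$, uniformly in $H$. By the direct method, $\cF_\eps$ has a minimizer $u_\eps$ in $g_\eps+H^2_0(B_1;\R^N)$. The function $d:=\dist(\nabla u_\eps,K)$ satisfies $\|d\|_{L^2}\ls\sqrt\eps$.

\paragraph{Step 1.} The second phase is thin.
By \eqref{eq:normal} there is $\xi$ with $|A_2\xi|<|A_1\xi|$. The affine function $\ell(F):=A_1\xi\cdot(A_1-F)\xi$ is nonnegative on $K_1$, and bounded below by a positive constant on $K_2$. Since $u_\eps=g_\eps$ on $\partial B_1$,
$$
|P_2(u_\eps)|\ls\int_{B_1}\bigl(\ell(\nabla u_\eps)+Cd\bigr)dx=\int_{B_1}\bigl(\ell(\nabla g_\eps)+Cd\bigr)dx\ls H\sqrt\eps .
$$

\paragraph{Step 2.} The interface meets $B_{1/2}$.
For $F\in K$ we have $a\cdot F\tau\le|a|^2$. Hence $z:=a\cdot(u_\eps-g_\eps)$ satisfies $\partial_\tau z\le Cd$. On almost every chord of $B_1$ parallel to $\tau$, the function $z$ vanishes at both ends. So $|z|$ is bounded there by a constant times the integral of $d$ over the chord. Thus $\|z\|_{L^2(B_1)}\ls\sqrt\eps$.

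Suppose that $T_{t_0}(u_\eps)\cap B_{1/2}=\emptyset$. Then $B_{1/2}$ lies in a single phase. By Theorem \ref{thm:FJM} and Poincar\'e's inequality, $u_\eps$ is within $O(\sqrt\eps)$ of an affine map in $L^2(B_{1/2})$. By the bound on $z$, the function $p_\eps(x\cdot\nu)/(H\sqrt\eps)$ is then within $O(1/H)$ of an affine function. As $\eps\to0$, however, it converges to the characteristic function of $\{x\cdot\nu>0\}$. For a large fixed $H$ and all small $\eps$, this is a contradiction.
\end{proof}

\end{document}
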